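\documentclass[twocolumn,amsmath,amssymb,pra,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\hq}{\hat{\mathbf{q}}}
\newcommand{\he}{\hat{\mathbf{e}}}
\newcommand{\rn}{\bm{\rho}_n}
\newcommand{\rs}{\bm{\rho}_s}
\newcommand{\eq}{e_{\mathbf{q}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact two-fluid fluctuations of two-dimensional dipolar supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
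We show that the two-fluid description of long-wavelength sound in a supersolid has an exact counterpart for every Bogoliubov excitation, at every quasimomentum, and for any crystal symmetry or dipole tilt. We define the lattice displacement by projecting the density perturbation in the metric of the kinetic energy. The current then splits exactly into superfluid and normal parts. The normal density tensor depends on wavevector, but it is the same for all bands and is fixed by the ground-state density alone. For the density-weighted phase, this is the only definition of displacement that measures density waves correctly and gives such a relation. We obtain exact sum rules for the displacement, strain, defect, phase, and current fluctuations, which explain why the strain and defect densities cancel in the lower longitudinal mode. We also prove explicit bounds at finite wavevector on the acoustic frequencies and fluctuation amplitudes in terms of static elastic coefficients. The known hydrodynamic amplitudes are the long-wavelength limit of these results. Our analysis shows that the transverse current can be recovered from the density dynamics, and the current decomposition extends to trapped systems and large amplitudes.
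\end{abstract}
\maketitle

\section{Introduction}

Dipolar Bose--Einstein condensates in oblate traps can form supersolids with two-dimensional (2D) crystal order \cite{Norcia,Bland}, for which theory predicts triangular and honeycomb ground states \cite{Zhang,Ripley}. These states have three gapless excitation bands \cite{Watanabe}. At long wavelengths the bands are described by Andreev--Lifshitz hydrodynamics \cite{AL,Son,Josserand,Yoo}, in which the current consists of a superfluid part and a normal part carried by the lattice. The resulting speeds of sound have been worked out for isotropic crystals \cite{Rakic,Poli}, tilted dipoles \cite{Cook}, stripes \cite{PoliStripe}, and mixtures \cite{Madhusudan}, and they agree with microscopic calculations.

The amplitudes of the modes are less well understood. Platt \textit{et al.}\ derived their hydrodynamic limits for one-dimensional supersolids \cite{Platt}. Blakie recently treated triangular and honeycomb supersolids, extracting the lattice displacement from the motion of density extrema \cite{Blakie}. His Bogoliubov--de Gennes (BdG) calculations show numerically that the density, phase, current, and displacement amplitudes of the three acoustic modes approach hydrodynamic values as the quasimomentum $q\to0$. They also show that the two-fluid current relation works rather well at finite $q$, where hydrodynamics does not require it to. The fluctuations for tilted dipoles and for trapped systems were left open.

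In this work we remove the restrictions to long wavelengths, acoustic bands, and isotropic crystals. Within the extended Gross--Pitaevskii equation (eGPE) we prove three results. First, for a suitably defined displacement $\bu$, every mode obeys
\begin{align}
\bJ=\rs(\bq)\,\bv_s+\rn(\bq)\,\partial_t\bu,\qquad \rs+\rn=\rho\,\mathbb{I},
\label{main}
\end{align}
exactly. Here $\bJ$ is the current, $\bv_s$ is the superfluid velocity, and $\rho$ is the mean areal density. The tensors $\rs$ and $\rn$ do not depend on the band or the frequency. Second, the fluctuations obey exact sum rules at all $\bq$, which involve only these tensors. Third, a static $3\times3$ problem gives the acoustic frequencies and amplitudes at finite $q$ with explicit error bounds. The work is entirely analytic.

Several ingredients come from earlier work. Our variational problem for $\rs(\bq)$ reduces at $q=0$ to that of Leggett and Saslow \cite{Leggett,Saslow}, which also arises in the homogenization of the Gross--Pitaevskii equation \cite{Josserand}. For classical crystals, Szamel and Ernst \cite{Szamel} and Walz and Fuchs \cite{Walz} defined a displacement field by projecting density fluctuations. We use the density ansatz of Ref.~\cite{Walz}, but project in a different metric, that of optimal transport \cite{Benamou}. It is this change that makes Eq.~(\ref{main}) exact. Current response at finite wavevector has been studied for helium \cite{Dalfovo}, and frequency-dependent generalized densities are known for inhomogeneous superfluids \cite{Chiofalo} and elastic composites \cite{Norris}. Our error bounds use the Feshbach--Schur reduction \cite{Feshbach}.

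The paper proceeds as follows. Section~\ref{Sec:Frame} sets up the BdG problem and defines the normal density and the displacement. In Sec.~\ref{Sec:Fluct} we prove Eq.~(\ref{main}) and its uniqueness, and we evaluate $\rn(\bq)$. In Sec.~\ref{Sec:Hydro} we derive the sum rules, the error bounds, and the hydrodynamic limit. We conclude in Sec.~\ref{Sec:Concl}.

\section{Microscopic framework}\label{Sec:Frame}

\subsection{Ground states}

We consider atoms of mass $m$ that are harmonically confined along $z$ and free in the plane $\br=(x,y)$, and we write $\bx=(\br,z)$. For dipoles polarized along any direction $\he$, the interaction $U$ has the Fourier transform
\begin{align}
\tilde U(\bk)=\frac{4\pi\hbar^2}{m}\left\{a_s+a_{dd}\left[3(\hat{\bk}\cdot\he)^2-1\right]\right\},
\end{align}
where $a_s$ is the scattering length and $a_{dd}$ is the dipole length. The ground state $\Psi_0>0$, with density $n=\Psi_0^2$, solves $\mathcal{L}\Psi_0=\mu\Psi_0$, where
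\begin{align}
\mathcal{L}=-\frac{\hbar^2\nabla^2}{2m}+\frac12m\omega_z^2z^2+U*n+\gamma_{\rm QF}n^{3/2}.
\end{align}
The last term describes quantum fluctuations \cite{Lima}.

We take as given a smooth ground state that decays rapidly along $z$ and is periodic on a 2D lattice, with no direction of continuous translation symmetry in the plane. No point symmetry is assumed. For periodic functions we write $\av{f}=A^{-1}\int d\bx\,f$, where $A$ is the quantization area. Thus $\av{n}=\rho$, and the atom number is $N=\rho A$.

\subsection{Excitations}

A quasiparticle in band $\nu$ with quasimomentum $\bq\ne0$ in the first Brillouin zone has Bloch amplitudes $u_{\nu\bq}$ and $v_{\nu\bq}$, normalized by $\int d\bx\,(|u_{\nu\bq}|^2-|v_{\nu\bq}|^2)=1$. We usually omit these labels. In the convention of Ref.~\cite{Blakie}, the BdG equations are
\begin{align}
(\mathcal{L}-\mu)(u+v)&=\hbar\omega\,(u-v),\label{bdg1}\\
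(\mathcal{L}-\mu+2X)(u-v)&=\hbar\omega\,(u+v),\label{bdg2}
\end{align}
with $Xf=\Psi_0\,U*(\Psi_0f)+\frac32\gamma_{\rm QF}n^{3/2}f$. The mode perturbs the density and phase by
\begin{align}
\delta n=\Psi_0(u-v),\qquad \varphi=\frac{u+v}{2i\Psi_0},
\end{align}
with time dependence $e^{-i\omega t}$.

It is convenient to describe the mode by the flow $\bw=\nabla s$, where $-i\omega s=\hbar\varphi/m$. The local velocity is then $-i\omega\bw$. Using $\Psi_0(\mathcal{L}-\mu)\Psi_0s=-\hbar^2\nabla\cdot(n\nabla s)/2m$, Eqs.~(\ref{bdg1}) and (\ref{bdg2}) become
\begin{align}
\delta n=-\nabla\cdot(n\bw),\qquad m\omega^2s=K\delta n.
\label{bdgw}
\end{align}
Here $K=\frac12\Psi_0^{-1}(\mathcal{L}-\mu+2X)\Psi_0^{-1}$ is the Hessian of the energy with respect to the density. We assume that the state is stable, so that $K>0$ at the $\bq$ considered.

For Bloch vector fields we define
\begin{align}
(\bw,\bw')=\av{n\,\bw^*\!\cdot\bw'},\quad B(\bw,\bw')=\frac{\av{\delta n^*K\delta n'}}{m},
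\end{align}
and $\|\bw\|^2=(\bw,\bw)$. Let $\mathcal{H}$ be the Hilbert space of gradients of Bloch functions at $\bq$. The modes satisfy $B(\bw',\bw)=\omega^2(\bw',\bw)$ for all $\bw'$, and their normalization is
\begin{align}
\|\bw\|^2=\frac{\hbar}{2m\omega A}.\label{norm}
\end{align}

The modes form an orthogonal basis of $\mathcal{H}$. Indeed, $\mathcal{L}-\mu$ is strictly positive for $\bq\neq0$, because $\Psi_0$ is the nodeless ground state of $\mathcal{L}$. The map $\bw\mapsto(\mathcal{L}-\mu)^{1/2}\Psi_0s$ is unitary up to a constant. It turns Eq.~(\ref{bdgw}) into the eigenproblem for $(\mathcal{L}-\mu)^{1/2}(\mathcal{L}-\mu+2X)(\mathcal{L}-\mu)^{1/2}$ \cite{Taylor}. This operator is self-adjoint with discrete spectrum, since $X$ is bounded and the $z$ motion is confined. We label the bands $\nu=0,1,\dots$ in order of increasing frequency.

\subsection{Coarse-grained fields}

With $\eq=e^{i\bq\cdot\br}$, the amplitudes of the density, phase, and planar current are
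\begin{align}
\delta\rho&=\av{\eq^*\delta n},\qquad \theta=\av{n\,\eq^*\varphi}/\rho,\\
J_j&=\frac{\hbar}{m}\av{n\,\eq^*\partial_j\varphi}=-i\omega\,(\he_j\eq,\bw),\label{Jdef}
\end{align}
where $j\in\{x,y\}$, $\he_j$ is a unit vector, and repeated planar indices are summed. The superfluid velocity is $\bv_s=i\hbar\bq\theta/m$. A tilde denotes multiplication by $A$, e.g., $\delta\tilde\rho=A\,\delta\rho$.

The density and current amplitudes are those of Ref.~\cite{Blakie}. Our phase is a density-weighted average, whereas that work averages over the plane $z=0$. The two agree whenever $\eq^*\varphi$ is uniform.

\subsection{Crystal dynamics}

\subsubsection{Normal density at finite wavevector}

Let $\mathcal{G}\subset\mathcal{H}$ be the subspace of flows with zero mean phase. These are the flows $\nabla(\eta\eq)$ with $\eta$ periodic and $\av{n\eta}=0$. Denote by $\bt_j=\nabla(\chi_j\eq)$ the orthogonal projection of the plane wave $\he_j\eq$ onto $\mathcal{G}$, so that
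\begin{align}
(\mathbf{g},\bt_j)=(\mathbf{g},\he_j\eq)\quad\text{for all }\mathbf{g}\in\mathcal{G}.\label{proj}
\end{align}
For $\mathbf{g}=\nabla(\eta\eq)$ the right-hand side equals $-\av{\eta^*\partial_jn}$. Hence $\chi_j$ is the unique periodic solution of
\begin{align}
(\nabla+i\bq)\cdot\left[n(\nabla+i\bq)\chi_j\right]=\partial_jn+\lambda_jn,\label{cell}
\end{align}
with the multiplier $\lambda_j$ fixed by $\av{n\chi_j}=0$. This problem involves only $n$. We define the Hermitian tensors
\begin{align}
\rho_{n,ij}(\bq)=(\bt_i,\bt_j)=\av{n\,\partial_i\chi_j},\quad \rs=\rho\,\mathbb{I}-\rn.\label{rndef}
\end{align}
Equivalently, for any complex planar vector $\bW$,
\begin{align}
\bW^\dagger\rs(\bq)\bW=\min_{\av{n\eta}=0}\av{n\,|\bW-(\nabla+i\bq)\eta|^2}.\label{var}
\end{align}
At $q=0$ this is the usual definition by a phase twist \cite{Leggett,Saslow}.

Both tensors are positive definite. If $\rn\bW=0$, then Eq.~(\ref{cell}) gives $\bW\cdot\nabla n\propto n$. The constant must vanish because $\av{\nabla n}=0$. The real and imaginary parts of $\bW$ are then directions of translation symmetry, so $\bW=0$. If $\rs\bW=0$, then $\bW\eq=\nabla(\eta\eq)$. The constraint on $\eta$ gives $\rho\bW=\av{n\nabla\eta}$, while a plane-wave gradient requires $\eta$ to be constant. Again $\bW=0$.

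\subsubsection{Displacement field}

We define the displacement amplitude by
\begin{align}
(\rn\bu)_j=\av{\chi_j^*\eq^*\,\delta n}=(\bt_j,\bw).\label{udef}
\end{align}
In terms of the BdG amplitudes this is the matrix element
\begin{align}
\tilde\bu_{\nu\bq}=\rn^{-1}\!\int\! d\bx\,\bm{\chi}^*\Psi_0\,(u_{\nu\bq}-v_{\nu\bq})\,e^{-i\bq\cdot\br}.
\end{align}
It depends only on the density perturbation, and it needs no identification of lattice sites.

To see that $\bu$ is a displacement, consider the density waves \cite{Walz}
\begin{align}
\delta n=\eq\left(-\bu\cdot\nabla n+n\,\frac{\delta\rho}{\rho}\right),\label{wave}
\end{align}
in which the crystal is shifted by $\bu\,\eq$ and rescaled by a smooth envelope. We have $\av{\chi_i^*n}=0$ and $-\av{\chi_i^*\partial_jn}=\rho_{n,ij}$. Equation~(\ref{udef}) therefore returns exactly the vector $\bu$ in Eq.~(\ref{wave}). We call any linear functional with this property \emph{calibrated}.

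Tracking a density extremum \cite{Platt,Blakie} is calibrated only as $q\to0$. Let the areal density $\varrho_0=\int dz\,n$ have an extremum at the origin with Hessian $H$. For the wave (\ref{wave}) the extremum moves by
\begin{align}
-H^{-1}\nabla_{\br}\!\int\! dz\,\delta n\Big|_{\br=0}=\bu-i\,\varrho_0(0)\,H^{-1}\bq\,\frac{\delta\rho}{\rho}.
\end{align}
The extra term occurs because the envelope pushes maxima and minima in opposite directions. The two definitions agree for a rigid translation.

\section{Fluctuation results}\label{Sec:Fluct}

\subsection{Current fluctuations}

Take any flow $\bw=\nabla s$ in $\mathcal{H}$, and define
\begin{align}
\bd=d\,\hq=i\bq\,\av{n\,\eq^*s}/\rho,\qquad \hq=\bq/q.
\end{align}
For a mode, $\bv_s=-i\omega\bd$, so $\bd$ is the displacement of the superfluid. By construction, $\bw-\bd\,\eq$ lies in $\mathcal{G}$. We collect the three amplitudes as $y=(d,u_x,u_y)^T$ and write
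\begin{align}
\bw=\bw_y+\bw_\perp,\qquad \bw_y=\bd\,\eq+(u_j-d_j)\,\bt_j.\label{split}
\end{align}
The remainder $\bw_\perp$ lies in $\mathcal{G}$. From Eqs.~(\ref{proj}), (\ref{rndef}), and (\ref{udef}),
\begin{align}
(\bt_i,\bw_\perp)=\left[\rn\bu-\rn\bd-\rn(\bu-\bd)\right]_i=0.
\end{align}
Since $\bw_\perp\in\mathcal{G}$, Eq.~(\ref{proj}) then gives $(\he_i\eq,\bw_\perp)=0$. Thus $\bw_\perp$ is orthogonal to every flow of the form $\bw_y$, and it carries no coarse-grained current. Inserting Eq.~(\ref{split}) into Eq.~(\ref{Jdef}) gives $\bJ=-i\omega[\rho\bd+\rn(\bu-\bd)]$, or
\begin{align}
\tilde\bJ_{\nu\bq}=\frac{i\hbar}{m}\,\rs(\bq)\,\bq\,\tilde\theta_{\nu\bq}-i\omega_{\nu\bq}\,\rn(\bq)\,\tilde\bu_{\nu\bq}.\label{twofluid}
\end{align}
This proves Eq.~(\ref{main}) for every band and every $\bq\neq0$.

The kinetic energy splits in the same way:
\begin{align}
\|\bw\|^2&=\bd^\dagger\rs\bd+\bu^\dagger\rn\bu+\|\bw_\perp\|^2\nonumber\\
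&=y^\dagger My+\|\bw_\perp\|^2,\label{kin}
\end{align}
where $M=\mathrm{diag}(\hq\cdot\rs\hq,\ \rn)$ is a $3\times3$ mass matrix. We call $\bw_y$ the two-fluid part of the flow and $\bw_\perp$ the internal part.

By Eq.~(\ref{cell}), the density perturbations of the two-fluid flows are exactly the waves (\ref{wave}), with
\begin{align}
\delta\rho=-i\bq\cdot(\rs\bd+\rn\bu).\label{cont}
\end{align}
Our displacement is therefore a least-squares fit of Eq.~(\ref{wave}) to $\delta n$. The misfit is measured by the kinetic energy needed to produce it.

Solving Eq.~(\ref{cont}) for $\bd$ gives
\begin{align}
\bJ=-i\omega\left[\rn\bu+\rs\bq\,\frac{i\,\delta\rho-\bq\cdot\rn\bu}{\bq\cdot\rs\bq}\right].\label{Jfromn}
\end{align}
The right-hand side contains only density moments. Hence the transverse current, like the longitudinal one, follows from the time-resolved density. In general the $z$-resolved density is needed. If $n$ factorizes as $g(z)\varrho_0(\br)$, then $\chi_j$ is independent of $z$ and the column density suffices.

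\subsection{Uniqueness}

Keep the phase $\theta$ as defined above. Suppose that $\bu'$ is a calibrated functional of $\delta n$, continuous in the norm $\|\bw\|$. Suppose also that all modes at a given $\bq$ satisfy $\bJ=R_s\bv_s-i\omega R_n\bu'$ for some band-independent matrices $R_s$ and $R_n$. We show that $\bu'=\bu$, $R_n=\rn$, and $R_s\bq=\rs\bq$.

Comparing with Eq.~(\ref{twofluid}) and dividing by $-i\omega$ gives
\begin{align}
R_s\bd+R_n\bu'=\rs\bd+\rn\bu\label{uniq}
\end{align}
for every mode. By completeness this holds on all of $\mathcal{H}$. On the two-fluid flows, calibration gives $\bu'=\bu$, and $d$ and $\bu$ can be chosen independently. Thus $R_n=\rn$ and $R_s\bq=\rs\bq$. Equation~(\ref{uniq}) now reads $\rn(\bu'-\bu)=0$ for every flow, so $\bu'=\bu$.

In particular, the wavevector dependence of $\rn$ cannot be removed by choosing another calibrated displacement.

\subsection{Strain and defect density fluctuations}

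As in Refs.~\cite{Platt,Blakie}, we write $\delta\rho=\delta\rho_u+\delta\rho_\Delta$, where $\delta\rho_u=-i\rho\,\bq\cdot\bu$ is the strain density. Equation~(\ref{cont}) gives the defect density as
\begin{align}
\delta\rho_\Delta=-i\bq\cdot\rs(\bd-\bu).\label{defect}
\end{align}
Thus defects are transported exactly by the relative superflow $\rs(\bv_s-\partial_t\bu)$, in the optical bands as well as the acoustic ones.

\subsection{Wavevector dependence of the normal density}

\subsubsection{General bounds}

Let $E_1$ be the lowest nonzero eigenvalue of $\mathcal{L}-\mu$ on periodic functions, and set $\zeta=\hbar q/\sqrt{2mE_1}$. For $\zeta<1$ we have
\begin{align}
\frac{\rn(0)}{(1+\zeta)^2}\le\rn(\bq)\le\frac{\rn(0)}{(1-\zeta)^2}.\label{b1}
\end{align}
If the crystal has an inversion center, this improves to
\begin{align}
\frac{\rn(0)}{1+\zeta^2}\le\rn(\bq)\le\frac{1+\zeta^2}{(1-\zeta^2)^2}\,\rn(0).\label{b2}
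\end{align}

To prove these, note that the definition of a projection gives
\begin{align}
\bW^\dagger\rn(\bq)\bW=\max_{\av{n\eta}=0}\frac{|\av{n\bW^*\!\cdot\nabla\eta}|^2}{\av{n|(\nabla+i\bq)\eta|^2}}.
\end{align}
The numerator is independent of $\bq$. In the inner product $\av{n\nabla\eta^*\!\cdot\nabla\eta'}$, the denominator is represented by the operator $Q_{\bq}=1+T+T^\dagger+T_2$. Here $T$ is linear in $\bq$, and $T_2$ represents $q^2\av{n|\eta|^2}$. The Cauchy--Schwarz inequality and the definition of $E_1$ give $T^\dagger T\le T_2\le\zeta^2$.

The ratio of $\bW^\dagger\rn(\bq)\bW$ to $\bW^\dagger\rn(0)\bW$ is the expectation value of $Q_{\bq}^{-1}$ in a $\bq$-independent unit vector. Since $(1-\zeta)^2\le(1+T)^\dagger(1+T)\le Q_{\bq}\le(1+\zeta)^2$, Eq.~(\ref{b1}) follows.

With an inversion center $\rn(\bq)=\rn(-\bq)$, so we may average $Q_{\pm\bq}^{-1}$. By convexity of the inverse, this average is at least $(1+T_2)^{-1}$. It is at most the average of $(1\pm T)^{-1}(1\pm T^\dagger)^{-1}$, which is $\sum_{j+k\,\mathrm{even}}T^jT^{\dagger k}$. The norm of this sum is at most $(1+\zeta^2)/(1-\zeta^2)^2$, which gives Eq.~(\ref{b2}).

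\subsubsection{Explicit results}

Consider a factorized density $n=g(z)\varrho_0(\br)$, with $\int dz\,g=1$ and $\varrho_0=\sum_{\bG}\varrho_{\bG}e^{i\bG\cdot\br}$. To first order in the modulation, Eq.~(\ref{cell}) has the Fourier solution $\chi_{j,\bG}=-iG_j\varrho_{\bG}/(\rho|\bq+\bG|^2)$. Hence, to second order,
\begin{align}
\rho_{n,ij}(\bq)=\sum_{\bG\ne0}\frac{|\varrho_{\bG}|^2}{\rho}\frac{G_iG_j}{|\bq+\bG|^2}.
\end{align}

For a triangular or honeycomb state, keep the six shortest vectors $\bG$. Let $\kappa=q/G$, and let $\alpha$ be the angle between $\bq$ and one of them. The sum can be done using $(1+2\kappa\cos\beta+\kappa^2)^{-1}=(1-\kappa^2)^{-1}\sum_l(-\kappa)^{|l|}e^{il\beta}$. The transverse and longitudinal components are
\begin{align}
\frac{\rho_n^{TT}(\bq)}{\rho_n(0)}&=1-(1-\kappa^2)\,\sigma,\label{hexT}\\
\frac{\rho_n^{LL}(\bq)}{\rho_n(0)}&=\frac{1+\kappa^2+(1+\kappa^2)^2\sigma}{1-\kappa^2},
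\end{align}
where $\sigma=\sum_{l\ge1}\kappa^{6l-2}\cos6l\alpha$.

The transverse normal density has no $q^2$ correction at this order. Its relative change is at most $\kappa^4/(1+\kappa^2+\kappa^4)$, which is no more than $1/13$ in the whole Brillouin zone. The longitudinal component changes by $2\kappa^2$ at leading order. This suggests why $\rho_n(0)$ served well at finite $q$ in Ref.~\cite{Blakie}, although the states used there are not exactly of this simple form.

For a stripe $\varrho_0(x)$, only $\chi_x$ is nonzero and $\bu$ has a single component. With $\bq$ along $x$, the problem can be solved at any contrast. By Eq.~(\ref{cell}), the flux $j=\varrho_0\,[\eq-\partial_x(\chi_x\eq)]$ obeys $\partial_xj\propto\varrho_0\eq$. Hence $j\propto\eq f_q$, with
\begin{align}
f_q(x)=\sum_G\frac{q\,\varrho_G}{q+G}\,e^{iGx}.
\end{align}
The averages over a period of $\eq^*j$ and of $|j|^2/\varrho_0$ both equal $\rho_{s,xx}$. Therefore
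\begin{align}
\rho_{s,xx}(q)=\rho^2\Big/\,\overline{|f_q|^2/\varrho_0},
\end{align}
where the bar denotes that average. Since $f_q\to\rho$ as $q\to0$, this extends Leggett's formula \cite{Leggett} to finite wavevector.

\subsection{Trapped systems and large amplitudes}

The current decomposition needs neither periodicity nor linearization. Let $\sqrt{n}\,e^{i\varphi}$ be a vortex-free solution of the time-dependent eGPE in any trap, with velocity $\bv=\hbar\nabla\varphi/m$. All projections below are weighted by the instantaneous density.

Choose a finite-dimensional space $\mathcal{S}$ of slowly varying functions of $\br$, and a finite-dimensional space $\mathcal{V}\supset\nabla\mathcal{S}$ of planar vector fields. Polynomials of low degree are one example. Let $\theta$ be the projection of $\varphi$ onto $\mathcal{S}$, and put $\bv_s=\hbar\nabla\theta/m$. Let $\Pi$ project onto $\mathcal{V}$, and let $P$ project onto the closed span of gradients of functions orthogonal to $\mathcal{S}$.

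We define $\bv_n\in\mathcal{V}$ by minimizing the norm of $\bv_\perp=P(\bv-\bv_n)$. The continuity equation gives $\int d\bx\,n\nabla\eta\cdot\bv=\int d\bx\,\eta\,\partial_tn$, so $\bv_n$ depends only on $n$ and $\partial_tn$. The minimum condition is $\Pi\bv_\perp=0$. Also $P(\bv-\bv_s)=\bv-\bv_s$, so $\bv=\bv_s+P(\bv_n-\bv_s)+\bv_\perp$. With $F=\Pi P\Pi$, which obeys $0\le F\le1$, we obtain
\begin{align}
\Pi\bv&=(1-F)\bv_s+F\bv_n,\\
\|\bv\|^2&=(\bv_s,(1-F)\bv_s)+(\bv_n,F\bv_n)+\|\bv_\perp\|^2.
\end{align}
The operator $F$ replaces $\rn/\rho$. It depends on the chosen spaces, and in a trap it receives a contribution from the density envelope as well as from the crystal. Any part of $\bv_n$ in its kernel is undetermined and drops out of both equations.

\section{Hydrodynamic limits and response}\label{Sec:Hydro}

\subsection{Sum rules and response functions}

Let $y_\nu$ be the amplitudes of mode $\nu$ when it is scaled to $\|\bw\|=1$. By Eq.~(\ref{norm}), the physical amplitudes are $\tilde y_\nu=(\hbar A/2m\omega_\nu)^{1/2}y_\nu$. The overlap of a two-fluid flow $\bw_{y'}$ with this mode is $y'^\dagger My_\nu$. Parseval's identity then gives
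\begin{align}
\sum_\nu y_\nu y_\nu^\dagger=M^{-1}.\label{master}
\end{align}
Using Eqs.~(\ref{cont}) and (\ref{defect}), and the fact that $\rs$ commutes with $\rn$, we find at every $\bq$
\begin{align}
\sum_\nu\omega_\nu\,\tilde\bu_\nu\tilde\bu_\nu^\dagger&=\frac{\hbar A}{2m}\,\rn^{-1},\label{sru}\\
\sum_\nu\omega_\nu|\delta\tilde\rho_{u,\nu}|^2&=\frac{\hbar N}{2m}\,\rho\,\bq\cdot\rn^{-1}\bq,\\
\sum_\nu\omega_\nu|\delta\tilde\rho_{\Delta,\nu}|^2&=\frac{\hbar N}{2m}\,\bq\cdot\rs\rn^{-1}\bq,\label{srD}\\
\sum_\nu\omega_\nu\,\delta\tilde\rho_\nu\,\delta\tilde\rho_{\Delta,\nu}^*&=0,\label{srcross}\\
\sum_\nu\frac{|\tilde\theta_\nu|^2}{\omega_\nu}&=\frac{mA}{2\hbar\,\bq\cdot\rs\bq}.
\end{align}
The last of these is a Josephson relation at finite wavevector. The total density obeys the usual $f$-sum rule, with right-hand side $\hbar Nq^2/2m$.

Equations~(\ref{sru})--(\ref{srcross}) involve only density moments $\int d\bx\,f^*\delta n$, whose $f$-sum is $(\hbar/2m)\int d\bx\,n|\nabla f|^2$. The same $f$-sum holds for a real many-body ground state with velocity-independent interactions \cite{Book}. These four equations are therefore valid beyond the eGPE if $n$ is the exact (pinned) periodic density.

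The sum rules explain the cancellation of strain and defect densities seen in Refs.~\cite{Platt,Blakie}. Let $p_\nu$ and $p_\nu^\Delta$ be the fractions of the total-density and defect-density sums carried by mode $\nu$. Each is the squared overlap of the mode with a unit two-fluid flow, and Eq.~(\ref{srcross}) states that these two flows are orthogonal. Bessel's inequality gives
\begin{align}
p_\nu+p^\Delta_\nu\le Z_\nu\le1,\qquad Z_\nu\equiv y_\nu^\dagger My_\nu.
\end{align}
Here $Z_\nu$ is the two-fluid share of the kinetic energy, and $\sum_\nu Z_\nu=3$. When $\bq$ is a principal axis of $\rn(\bq)$, it follows that
\begin{align}
\frac{|\delta\tilde\rho_\nu|^2}{|\delta\tilde\rho_{\Delta,\nu}|^2}\le\frac{\rho_n^{LL}}{\rho_s^{LL}}\,\frac{1-p_\nu^\Delta}{p_\nu^\Delta}.
\end{align}
A mode that carries most of the defect weight must therefore be nearly invisible in the total density, unless $\rho_s\ll\rho_n$. For the triangular state of Ref.~\cite{Blakie}, $\rho_s/\rho=0.900$, so the prefactor is $1/9$ at small $q$.

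The static current response follows from Eqs.~(\ref{twofluid}) and (\ref{master}):
\begin{align}
\sum_\nu\frac{2\,\tilde\bJ_\nu\tilde\bJ_\nu^\dagger}{N\hbar\omega_\nu}=\frac{1}{m\rho}\left[\rn+\frac{\rs\bq\,\bq^T\rs}{\bq\cdot\rs\bq}\right].
\end{align}
The longitudinal element is $1/m$. The transverse element is
\begin{align}
\chi^T(\bq)=\frac1m\left[1-\frac{\det\rs(\bq)}{\rho\,\hq\cdot\rs(\bq)\hq}\right].\label{chiT}
\end{align}
This gives the sum over all bands, at every $\bq$, from the ground-state density alone. For an isotropic crystal at $q\to0$ it reduces to the familiar $\rho_n/m\rho$ \cite{Book}.

\subsection{Elastic coefficients at finite wavevector}

To resolve individual bands we also need the potential energy. We define relaxed and unrelaxed stiffness matrices by
\begin{align}
y^\dagger Dy&=\min_{\bw_\perp}B(\bw_y+\bw_\perp,\bw_y+\bw_\perp),\label{Ddef}\\
y^\dagger D_\infty y&=B(\bw_y,\bw_y).
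\end{align}
Thus $m\,y^\dagger Dy$ is the least energy per unit area of a static perturbation with given $\delta\rho$ and $\bu$. Both matrices come from static problems on one unit cell. Doing the minimization in the mode basis gives
\begin{align}
\sum_\nu\frac{y_\nu y_\nu^\dagger}{\omega_\nu^2}=D^{-1},
\end{align}
which extends the compressibility sum rule to all $\bq$.

Together $M$ and $D$ define a three-mode theory,
\begin{align}
D\,b_\nu=\Omega_\nu^2\,M\,b_\nu,\qquad b_\nu^\dagger Mb_{\nu'}=\delta_{\nu\nu'},\label{three}
\end{align}
with $\Omega_0\le\Omega_1\le\Omega_2$. For distinct eigenvalues, the residues of $(\Omega^2M-D)^{-1}$ give
\begin{align}
b_\nu b_\nu^\dagger=\frac{\mathrm{adj}(\Omega_\nu^2M-D)}{\det M\,\prod_{\nu'\ne\nu}(\Omega_\nu^2-\Omega_{\nu'}^2)}.\label{adj}
\end{align}
Replacing $(\omega_\nu,y_\nu)$ by $(\Omega_\nu,b_\nu)$ predicts all the fluctuation amplitudes through Eqs.~(\ref{twofluid}), (\ref{cont}), and (\ref{defect}). This includes modes of mixed polarization in anisotropic crystals.

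\subsection{Error bounds for the acoustic modes}

Let $\omega_c^2$ be the minimum of $B(\bw_\perp,\bw_\perp)/\|\bw_\perp\|^2$. Physically, $\omega_c$ is the lowest frequency of the system when $\delta\rho$ and $\bu$ are clamped. Let $\Gamma=D_\infty-D\ge0$, and let $\gamma$ be the largest eigenvalue of $M^{-1}\Gamma$. For each $\nu\in\{0,1,2\}$ with $\Omega_\nu<\omega_c$, define
\begin{align}
\epsilon_\nu=\frac{\gamma}{\omega_c^2-\Omega_\nu^2},\qquad \epsilon_\nu'=\frac{\omega_c^2\,\epsilon_\nu}{\omega_c^2-\Omega_\nu^2},
\end{align}
and $g_\nu=\min_{\nu'\ne\nu}|\Omega_{\nu'}^2/\omega_\nu^2-1|$. With $\|y\|_M^2=y^\dagger My$ and a suitable phase for $b_\nu$, we prove that
\begin{align}
\frac{\Omega_\nu^2}{1+\epsilon_\nu}\le\omega_\nu^2&\le\Omega_\nu^2,\label{freq}\\
1-Z_\nu&\le\epsilon_\nu',\label{Zb}\\
\|y_\nu-b_\nu\|_M&\le\epsilon_\nu'+2\epsilon_\nu/g_\nu.\label{amp}
\end{align}
These inequalities hold at finite $q$ and contain no unspecified constants.

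\subsubsection{Frequencies}

The minimizers in Eq.~(\ref{Ddef}) depend linearly on $y$. They have $B=y^\dagger Dy$ and, by Eq.~(\ref{kin}), squared norm at least $y^\dagger My$. Using them as trial flows in the min--max principle gives $\omega_\nu\le\Omega_\nu$.

For the lower bound, diagonalize $B$ on the internal flows. Call the orthonormal eigenvectors $\mathbf{p}_k$ and the eigenvalues $\Lambda_k\ge\omega_c^2$. Define three-component vectors $c_k$ by $c_k^\dagger y=B(\mathbf{p}_k,\bw_y)$. For $\bw_\perp=\sum_kz_k\mathbf{p}_k$ and $\lambda<\omega_c^2$,
\begin{align}
B(\bw,\bw)&-\lambda\|\bw\|^2=y^\dagger(D_\infty-\lambda M)y\nonumber\\
&+\sum_k\left[(\Lambda_k-\lambda)|z_k|^2+2\,\mathrm{Re}\,z_k^*c_k^\dagger y\right].\label{quad}
\end{align}
This is minimized by $z_k=-c_k^\dagger y/(\Lambda_k-\lambda)$. Taking $\lambda=0$ shows that $\Gamma=\sum_kc_kc_k^\dagger/\Lambda_k$. For general $\lambda$ the minimum is $y^\dagger\{D-\lambda[M+R(\lambda)]\}y$, where
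\begin{align}
0\le R(\lambda)=\sum_k\frac{c_kc_k^\dagger}{\Lambda_k(\Lambda_k-\lambda)}\le\frac{\Gamma}{\omega_c^2-\lambda}.\label{R}
\end{align}

Now set $\lambda=\omega_\nu^2\le\Omega_\nu^2$, so that $R\le\epsilon_\nu M$. On the span of modes $0,\dots,\nu$, the left-hand side of Eq.~(\ref{quad}) is nonpositive. No nonzero flow in this span has $y=0$, because $\lambda<\omega_c^2$. Hence $y^\dagger Dy\le\omega_\nu^2(1+\epsilon_\nu)\,y^\dagger My$ on a $(\nu+1)$-dimensional space of vectors $y$. The min--max principle for Eq.~(\ref{three}) completes the proof of Eq.~(\ref{freq}).

\subsubsection{Amplitudes}

Mode $\nu$ is a stationary point of Eq.~(\ref{quad}) at $\lambda=\omega_\nu^2$. It therefore has the $z_k$ given above and satisfies exactly
\begin{align}
D\,y_\nu=\omega_\nu^2\left[M+R(\omega_\nu^2)\right]y_\nu.\label{exact}
\end{align}
The function $\Lambda/(\Lambda-\omega_\nu^2)^2$ decreases for $\Lambda\ge\omega_c^2$, so
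\begin{align}
1-Z_\nu=\sum_k\frac{|c_k^\dagger y_\nu|^2}{(\Lambda_k-\omega_\nu^2)^2}\le\frac{\omega_c^2\;y_\nu^\dagger\Gamma y_\nu}{(\omega_c^2-\omega_\nu^2)^2}\le\epsilon_\nu'.
\end{align}
This is Eq.~(\ref{Zb}).

Next expand $y_\nu=\sum_l\beta_lb_l$, choosing $\beta_\nu\ge0$. Equation~(\ref{exact}) gives $(\Omega_l^2/\omega_\nu^2-1)\beta_l=b_l^\dagger Ry_\nu$, and $\sum_l|b_l^\dagger Ry_\nu|^2\le\epsilon_\nu^2$. Thus $r^2\equiv\sum_{l\ne\nu}|\beta_l|^2\le\epsilon_\nu^2/g_\nu^2$. Since $\beta_\nu\le1$ and $r\le1$,
\begin{align}
1-\beta_\nu\le1-\beta_\nu^2=1-Z_\nu+r^2\le\epsilon_\nu'+r.
\end{align}
Finally, $\|y_\nu-b_\nu\|_M\le1-\beta_\nu+r$, which gives Eq.~(\ref{amp}).

\subsection{Asymptotic behavior of fluctuations}

We now show that these errors are $O(q^2)$ when only three bands are gapless. Let $\Omega_\infty^2\ge\gamma$ be the largest eigenvalue of $M^{-1}D_\infty$.

We first bound $\Omega_\infty$. Let $K_{\bq}=\eq^*K\eq$ act on periodic functions. Differentiating the eGPE gives $K_0\partial_jn=0$, so the energy of the displacement part of Eq.~(\ref{wave}) involves only $K_{\bq}-K_0$. Write $\bk=(\bG,k_z)$, $\sum_{\bk}=\sum_{\bG}\int dk_z/2\pi$, and $f_{\bk}=\av{fe^{-i\bk\cdot\bx}}$. After symmetrizing under $\bk\to-\bk$, this energy is
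\begin{align}
&\bu^\dagger C\bu=\sum_{\bk}|\bu\cdot\bG|^2\Big\{\frac{\hbar^2q^2}{m}|\Psi_{0,\bk}|^2\nonumber\\
&\quad+\tfrac12\big[\tilde U(\bk+\bq)+\tilde U(\bk-\bq)-2\tilde U(\bk)\big]|n_{\bk}|^2\Big\}.\label{C}
\end{align}
The terms with $\bG=0$, where the dipolar kernel is singular, are absent. Hence $C=O(q^2)$.

The envelope part of Eq.~(\ref{wave}) has energy $O(|\delta\rho|^2)$, and $|\delta\rho|^2\le\rho q^2\|y\|_M^2$. By Eq.~(\ref{b1}), $|\bu|=O(\|y\|_M)$. Since $K$ is positive, the triangle inequality applies to the square root of the energy, and it gives $\Omega_\infty=O(q)$.

We next bound $\omega_c$. The two-fluid flows and one unit internal flow $\bw_\perp$ span a four-dimensional space. On this space the Rayleigh quotient is at most $\Omega_\infty^2+B(\bw_\perp,\bw_\perp)$, again by the triangle inequality. Its maximum is at least $\omega_3^2$. Therefore
\begin{align}
\omega_c^2\ge\omega_3^2-\Omega_\infty^2.
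\end{align}
If band $3$ is gapped, then $\epsilon_\nu$ and $\epsilon_\nu'$ are $O(q^2)$. The three-mode frequencies thus have relative error $O(q^2)$. So do the amplitude vectors, provided the sound speeds are distinct. Because $\sum_\nu Z_\nu=3$, the optical bands carry only an $O(q^2)$ fraction of each nonzero sum that follows from Eq.~(\ref{master}).

In the Appendix we check that, as $q\to0$, $D$ reduces to the elastic coefficients of a uniformly strained cell. For a centrosymmetric crystal with $\bq$ along a mirror line, symmetry gives
\begin{align}
m\,y^\dagger Dy={}&\alpha_{\rho\rho}|\delta\rho|^2+2\alpha_{\rho u}\mathrm{Re}\,(\delta\rho^*iqu^L)\nonumber\\
&+q^2\alpha_{uu}|u^L|^2+q^2\tilde\mu\,|u^T|^2,
\end{align}
with real $q$-dependent coefficients. Equation~(\ref{three}) then has a transverse solution with $m\Omega_T^2=\tilde\mu q^2/\rho_n^{TT}$. It also has two longitudinal solutions $\Omega_\pm=c_\pm q$, where $mc_\pm^2$ are the roots $z$ of
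\begin{align}
z^2&-\Big(\rho\alpha_{\rho\rho}-2\alpha_{\rho u}+\frac{\alpha_{uu}}{\rho_n}\Big)z\nonumber\\
&+\frac{\rho_s}{\rho_n}\left(\alpha_{\rho\rho}\alpha_{uu}-\alpha_{\rho u}^2\right)=0.
\end{align}
Here $\rho_{s,n}=\rho_{s,n}^{LL}(\bq)$. As an example, Eq.~(\ref{adj}) gives the strain fluctuation
\begin{align}
|\delta\tilde\rho_{u,\pm}|^2=\frac{Nq}{2}\,\frac{\hbar\rho}{m\rho_n}\,\frac{mc_\pm^2-\rho_s\alpha_{\rho\rho}}{mc_\pm(c_\pm^2-c_\mp^2)}.
\end{align}
At $q\to0$ these are the hydrodynamic expressions of Refs.~\cite{Platt,Blakie}, and the other amplitudes follow in the same way. With the $q$-dependent coefficients they remain valid at finite $q$, to the accuracy given by Eqs.~(\ref{freq}) and (\ref{amp}).

\section{Conclusions and outlook}\label{Sec:Concl}

We have shown that the Andreev--Lifshitz current relation is an exact property of the Bogoliubov spectrum of a supersolid. It holds in every band and throughout the Brillouin zone, with a normal density tensor determined by the ground-state density. Once the phase is defined, the relation singles out one displacement field. The same construction gives exact sum rules, the transverse current response at all wavevectors, and a formula for the current in terms of density moments. The corrections to the three-mode dynamics are contained in the matrix $R$ of Eq.~(\ref{R}), and we have bounded their effect on frequencies and amplitudes.

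These results have limits. The exact relations refer to the displacement and phase defined here, which differ at finite $q$ from the site-tracking and midplane definitions of Ref.~\cite{Blakie}. Equation~(\ref{amp}) controls the amplitude vector as a whole, so a small component can have a larger relative error. The bounds lose their force as $\Omega_\nu$ approaches $\omega_c$, as is expected near the avoided crossing of the upper longitudinal band. The two-fluid relation and the sum rules remain exact there.

We have not evaluated $\rn(\bq)$ or the error bounds for specific dysprosium states. Doing so requires only static unit-cell calculations, and existing BdG data for $\chi^T(\bq)$ would provide a direct test of Eq.~(\ref{chiT}). In experiments, Eq.~(\ref{Jfromn}) offers a way to obtain the shear current without measuring velocities. Vortices and thermal excitations lie outside our treatment, because in their presence the density dynamics no longer determine the flow.

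\appendix
\section{Long-wavelength limit of the stiffness}

Here we connect $D$ with the elastic coefficients used in Refs.~\cite{Josserand,Rakic,Poli,Cook}. We assume that the lattice vectors minimize the energy at fixed $\rho$. We also assume that the ground state is a nondegenerate minimum, meaning that $K_0$ is positive on number-conserving periodic perturbations other than the two translations.

Put $\bu=\bb/iq$ and $\delta n=\eq(-\bu\cdot\nabla n+h)$. The constraints in Eq.~(\ref{Ddef}) become $\av{h}=\delta\rho$ and $\av{\chi_j^*h}=0$. The energy is
\begin{align}
\bu^\dagger C\bu-2\,\mathrm{Re}\av{h^*(K_{\bq}-K_0)\,\bu\cdot\nabla n}+\av{h^*K_{\bq}h}.
\end{align}
As $q\to0$ at fixed $\hq$ and $\bb$, this tends to
\begin{align}
\mathcal{Q}={}&\sum_{\bk}|\bb\cdot\bG|^2\Big[\frac{\hbar^2}{m}|\Psi_{0,\bk}|^2+\tfrac12\tilde U''|n_{\bk}|^2\Big]\nonumber\\
&-2\,\mathrm{Re}\sum_{\bk}(\bb\cdot\bG)\Big[\frac{\hbar^2}{m}(\hq\cdot\bG)\Big(\frac{h}{\Psi_0}\Big)^*_{\bk}\Psi_{0,\bk}\nonumber\\
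&\qquad\qquad+\tilde U'h_{\bk}^*n_{\bk}\Big]+\av{h^*K_0h},\label{Qform}
\end{align}
where a prime denotes $\hq\cdot\nabla_{\bk}$.

The convergence is uniform for $h/\Psi_0$ bounded in the form domain of $\mathcal{L}$. For $\bG\ne0$ this follows from Taylor expansion. For $\bG=0$, the difference $\tilde U(\bk+\bq)-\tilde U(\bk)$ is bounded and tends to zero uniformly away from $k_z=0$, while $|h_{\bk}|^2\le\rho\av{|h|^2/n}$. The constraints also converge, because $\chi_j$ is continuous in $\bq$. By nondegeneracy, the constrained minima converge as well.

Now consider the uniformly strained density $f(\br-\tau\,\bb\,(\hq\cdot\br),z)$, with $\bb$ real and $f$ periodic on the original cell. Its reciprocal lattice vectors are shifted to $\bk_\tau=\bk-\tau(\bb\cdot\bG)\hq$. Its energy per unit area is
\begin{align}
\mathcal{E}_\tau[f]=\sum_{\bk}\Big[\frac{\hbar^2k_\tau^2}{2m}|(\sqrt f)_{\bk}|^2+\tfrac12\tilde U(\bk_\tau)|f_{\bk}|^2\Big]+\mathcal{E}_{\rm loc}[f],
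\end{align}
where the trap and quantum-fluctuation energy $\mathcal{E}_{\rm loc}$ does not depend on $\tau$. Differentiating $\mathcal{E}_\tau[n+\tau h]$ twice at $\tau=0$ reproduces Eq.~(\ref{Qform}) term by term. Complex $\bb$ and $h$ follow by Hermitian extension.

The constraint $\av{\chi_j^*h}=0$ can be dropped. It can always be met by adding multiples of $\partial_jn$ to $h$, and these leave $\mathcal{Q}$ unchanged because $\mathcal{E}_\tau$ is translation invariant. The minimum of $\mathcal{Q}$ at fixed $\av{h}=\delta\rho$ is thus the second derivative of the relaxed cell energy $\mathcal{E}(\rho+\tau\delta\rho,\partial_ju_i)$ along the path $\partial_ju_i=\tau b_i\hat q_j+O(\tau^2)$. The $O(\tau^2)$ term does not contribute, since the lattice is optimized.

Hence $m\,y^\dagger Dy$ tends to the Hessian of $\mathcal{E}$ with respect to the density and the displacement gradient. For tilted dipoles this includes the orientational coefficients of Ref.~\cite{Cook}.

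\begin{thebibliography}{99}
\bibitem{Norcia} M.~A. Norcia \textit{et al.}, Nature \textbf{596}, 357 (2021).
\bibitem{Bland} T. Bland \textit{et al.}, Phys. Rev. Lett. \textbf{128}, 195302 (2022).
\bibitem{Zhang} Y.-C. Zhang, F. Maucher, and T. Pohl, Phys. Rev. Lett. \textbf{123}, 015301 (2019).
\bibitem{Ripley} B.~T.~E. Ripley, D. Baillie, and P.~B. Blakie, Phys. Rev. A \textbf{108}, 053321 (2023).
\bibitem{Watanabe} H. Watanabe and T. Brauner, Phys. Rev. D \textbf{85}, 085010 (2012).
\bibitem{AL} A.~F. Andreev and I.~M. Lifshitz, Sov. Phys. JETP \textbf{29}, 1107 (1969).
\bibitem{Son} D.~T. Son, Phys. Rev. Lett. \textbf{94}, 175301 (2005).
\bibitem{Josserand} C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. \textbf{98}, 195301 (2007).
\bibitem{Yoo} C.-D. Yoo and A.~T. Dorsey, Phys. Rev. B \textbf{81}, 134518 (2010).
\bibitem{Rakic} M. Rakic, A.~F. Ho, and D.~K.~K. Lee, Phys. Rev. Research \textbf{6}, 043040 (2024).
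\bibitem{Poli} E. Poli, D. Baillie, F. Ferlaino, and P.~B. Blakie, Phys. Rev. A \textbf{110}, 053301 (2024).
\bibitem{Cook} R. Cook, A.-C. Lee, and P.~B. Blakie, Phys. Rev. A \textbf{113}, 063308 (2026).
\bibitem{PoliStripe} E. Poli, G.~I. Martone, S. Stringari, and A. Recati, arXiv:2604.01751.
\bibitem{Madhusudan} A.~N. Madhusudan, A.-C. Lee, P.~B. Blakie, and R.~N. Bisset, arXiv:2609.20487.
\bibitem{Platt} L.~M. Platt, D. Baillie, and P.~B. Blakie, Phys. Rev. A \textbf{110}, 023320 (2024).
\bibitem{Blakie} P.~B. Blakie, \textit{Acoustic fluctuations of two-dimensional dipolar supersolids}, arXiv:2608.06800.
\bibitem{Leggett} A.~J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{Saslow} W.~M. Saslow, Phys. Rev. Lett. \textbf{36}, 1151 (1976).
\bibitem{Szamel} G. Szamel and M.~H. Ernst, Phys. Rev. B \textbf{48}, 112 (1993).
\bibitem{Walz} C. Walz and M. Fuchs, Phys. Rev. B \textbf{81}, 134110 (2010).
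\bibitem{Benamou} J.-D. Benamou and Y. Brenier, Numer. Math. \textbf{84}, 375 (2000).
\bibitem{Dalfovo} F. Dalfovo and S. Stringari, Phys. Rev. B \textbf{46}, 13991 (1992).
\bibitem{Chiofalo} M.~L. Chiofalo, A. Minguzzi, and M.~P. Tosi, arXiv:cond-mat/9807064.
\bibitem{Norris} A.~N. Norris, A.~L. Shuvalov, and A.~A. Kutsenko, arXiv:1201.2721; S. Meng and B. Guzina, arXiv:1709.07533.
\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) \textbf{5}, 357 (1958).
\bibitem{Lima} A.~R.~P. Lima and A. Pelster, Phys. Rev. A \textbf{84}, 041604(R) (2011).
\bibitem{Taylor} For the single-equation form of the BdG problem in a periodic condensate, see E. Taylor and E. Zaremba, Phys. Rev. A \textbf{68}, 053611 (2003).
\bibitem{Book} L. Pitaevskii and S. Stringari, \textit{Bose--Einstein Condensation and Superfluidity} (Oxford University Press, Oxford, 2016).
\end{thebibliography}

\end{document}
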